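# A Dynamic Courcelle Theorem with Parameterised Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The class para-S-DynFO consists of the parameterised queries that first-order update formulas can maintain with advice depending only on the parameter. We show that it contains model checking and optimisation for counting monadic second-order logic, parameterised by the formula and by rank-width or treewidth. No promise on the width of the graph is needed, and polylogarithmically many edges may change at once. In particular, the class contains the feedback vertex set problem. We also place the closest string problem in para-AC⁰, and show that parameterised iteration makes para-S-DynFO strictly stronger unless the polynomial hierarchy collapses. This answers two questions of Schmidt, Schwentick, Vortmeier, Zeume and Kokkinis, and conditionally answers their third.

## 1 Introduction

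A query is in DynFO if its result can be updated by first-order formulas, that is, in constant parallel time, after each change of the input [25]. Schmidt et al. [26] added two parameterised resources to this setting. *Parameterised space* is an advice structure of size $f(k)$, and *parameterised time* allows $f(k)$ iterations of the formulas per change. These yield the classes para-S-DynFO and para-T-DynFO, and together para-ST-DynFO. The first of them keeps the update time independent of $k$.

Schmidt et al. handled $p$-FeedbackVertexSet and $p$-ClosestString with parameterised time. They asked whether parameterised space suffices for each of them, and whether para-ST-DynFO is larger than para-S-DynFO. They also noted that their setting lacks a counterpart of Courcelle's Theorem [5].

To our knowledge, the strongest result in that direction is due to Datta et al. [9]: each fixed monadic second-order (MSO) query or optimisation problem is in DynFO on graphs of bounded treewidth. This result has four limitations.

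- The size of the auxiliary data is a polynomial whose degree depends on the width.
- The graph must be promised to stay within the width bound.
- Dense graphs are not covered.
- Only single tuples may change. In [8], MSO queries are singled out as a case that could not be lifted to changes of polylogarithmic size, even with update time $O(\log\log n)$.

Our first contribution removes all four limitations (Theorem 3). One set of update formulas, with suitable advice, maintains whether a graph has rank-width at most $k$ and satisfies a given formula of counting MSO. The result for feedback vertex sets is a special case (Section 3).

The proof (Section 4) uses the muddling technique of [9]: a decomposition is recomputed in the background while an outdated one answers the query. Without a promise, the outdated graph may have polylogarithmic width, since it may be the most recent changes that made the width small. We therefore need a parallel algorithm that decomposes graphs which are merely *close* to small rank-width, in a time that does not depend on the distance.

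Our second contribution concerns the two remaining questions. We solve $p$-ClosestString with parameterised space even statically (Section 5), and we conditionally separate para-S-DynFO from para-ST-DynFO (Section 6).

**Related work.** The static theorem for clique-width is due to Courcelle, Makowsky and Rotics [6]. Sequential dynamic versions, under a width promise, are known for treewidth [15] and rank-width [17].

Several ingredients of our proof have earlier sources. The use of well-linked sets and Lemma 6(a)–(c) are adapted from Korhonen's work on treewidth [15]; see also [16] for general connectivity functions. Shrinking a graph in parallel rounds goes back to Bodlaender and Hagerup [2], and Lemma 7 is a protrusion argument in the style of [3]. Near-twins are used to describe dense graphs in [12]. Sets of small cut-rank are described by directed reachability in [4].

## 2 Preliminaries

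Graphs $G=(V,E)$ are simple and undirected, and $n=|V|$. Logarithms are binary and rounded up.

**Dynamic Complexity.** We follow [26]. A dynamic program starts from an empty input over a fixed domain. After each change it redefines its auxiliary relations by FO(+,×) formulas, which are first-order formulas with access to an order and arithmetic. One of these relations must then hold the answer.

The parameter $k$ is part of the input and can be changed by $\pm1$. It never exceeds a bound $k_{\max}$ that is given initially. A para-S-DynFO program also receives an advice structure computable from $k_{\max}$. A para-T-DynFO program may instead iterate its formulas $g(k)$ times per change, for a computable $g$. The static counterparts are para-S-FO, which equals para-AC⁰, and para-T-FO.

We use two observations from [26]. First, para-S-FO ⊆ para-S-DynFO. Second, inputs whose size is bounded by a computable function of $k_{\max}$ can be answered by a look-up in the advice.

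**Fact 1.** Let $e$ be a constant.

(a) A PRAM with polynomially many processors and polylogarithmic running time can be simulated by polylogarithmically many iterations of fixed FO(+,×) formulas [14, Chapter 5].

(b) FO(+,×) can count the elements of a definable set up to $\log^e n$ [10].

(c) FO(+,×) can simulate nondeterministic machines that use time $\log^e n$ and space $O(\sqrt{\log n})$ and may query definable relations [21].

For (c), one guesses $\sqrt{\log n}$ intermediate configurations with constantly many variables and recurses to constant depth. In particular, reachability in graphs with $\log^e n$ numbered vertices is definable. So are sums of $\log^e n$ numbers of $O(\log n)$ bits.

**Rank-width.** Let $A$ be the adjacency matrix of $G$ over $\mathbb F_2$. The *cut-rank* $\rho(X)$ of $X\subseteq V$ is the rank of the *cut matrix* $A[X,V\setminus X]$. It satisfies $\rho(X)=\rho(V\setminus X)$ and

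$$\rho(X\cap Y)+\rho(X\cup Y)\le\rho(X)+\rho(Y).$$

The *rank-width* $\mathrm{rw}(G)$ is the least $r$ for which some tree of degree at most three with leaf set $V$ has the following property: for each tree edge, the leaves on either side have cut-rank at most $r$ [24]. Rank-width is at most the clique-width [24] and at most the treewidth plus one [23].

Two vertices of $X$ are in the same *class* of $X$ if they have the same neighbours outside $X$. The number of classes is between $\rho(X)$ and $2^{\rho(X)}$.

**Logic.** CMSO extends MSO on graphs by tests for the size of a set modulo a constant. CMSO₂ also quantifies over sets of edges. Two graphs with unary relations have the same *$q$-type* if they satisfy the same CMSO sentences with quantifier rank and moduli at most $q$. There are finitely many $q$-types, and it is decidable whether two graphs have the same one.

**Fact 2.**

(a) From $r$ one can compute a CMSO sentence expressing rank-width at most $r$ [7], and one expressing treewidth at most $r$ (via the obstruction bound of [18]).

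(b) Suppose a graph with unary relations is obtained from the disjoint union of $G_1,\dots,G_j$ by a quantifier-free redefinition of its relations. Then its $q$-type depends only on this redefinition and on the $q$-types of the $G_i$ [5, 20].

## 3 Courcelle's Theorem for Parameterised Space

Let $w\colon\mathbb N\to\mathbb N$ be computable, and let $\varphi=(\varphi_k(X))_{k\in\mathbb N}$ be a computable sequence of CMSO formulas with a free set variable.

> **Problem:** $p$-CMSO$(w,\varphi)$
> **Input:** A graph $G$ and numbers $k,\ell\le n$. **Parameter:** $k$
> **Question:** Is $\mathrm{rw}(G)\le w(k)$, and is there a set $X$ with $|X|\le\ell$ and $G\models\varphi_k(X)$?

Since $k$ can encode a formula together with a width bound, this includes model checking parameterised by both. For $a\ge0$, let $\Delta^a$ contain the changes that insert or delete up to $\log^a n$ edges, change $k$ by one, or set $\ell$ to any value.

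**Theorem 3.** For all $a$, $w$ and $\varphi$ it holds that $(p\text{-CMSO}(w,\varphi),\Delta^a)\in$ para-S-DynFO. The update formulas depend only on $a$.

The graph is arbitrary at all times. For fixed $k$ the advice can be hard-wired, so each slice is in DynFO(+,×). We derive two consequences before giving the proof.

**Corollary 4.** The problem remains in para-S-DynFO with treewidth in place of rank-width and CMSO₂ in place of CMSO.

*Proof.* Consider the graph $I$ on $V\uplus V^2$ in which a pair $(u,v)$ is adjacent to $u$ and $v$ if $u<v$ and $uv\in E$. Mark $V$ by a unary relation that never changes; the proof of Theorem 3 allows such a relation. Changing an edge of $G$ changes two edges of $I$. Formulas of CMSO₂ about $G$ translate into formulas of CMSO about $I$, and $\mathrm{rw}(I)\le\mathrm{tw}(G)+3$. Apply Theorem 3 with the bound $w(k)+3$ to the translation of "$\mathrm{tw}(G)\le w(k)$ and $\varphi_k(X)$". ∎

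**Corollary 5.** It can be maintained in para-S-DynFO, under $\Delta^a$, whether a graph has

(a) a feedback vertex set of size $k$,

(b) treewidth at most $k$, or rank-width at most $k$,

(c) $k$ vertex-disjoint cycles.

*Proof.* All these properties are defined by computable sequences of sentences. Forests have rank-width at most one, and adding a vertex raises the rank-width by at most one. So $w(k)=k+1$ works for (a). Part (b) is immediate. The no-instances of (c) have feedback vertex sets of size $O(k\log k)$ [11], so Theorem 3 applies to the complement. ∎

By the kernelisation theorem of [26], these problems also have kernels that can be maintained in DynFO(+,×) under single changes.

## 4 Methods for Graphs Close to Small Rank-Width

This section proves Theorem 3. Let $r\ge1$ be an upper bound on $w(k)$ for $k\le k_{\max}$, and let $t=2^{72r}$.

We will use finitely many numbers and tables that are computable from $k_{\max}$, and we put them into the advice. As small inputs can be looked up, we assume that $n$ is so large that all these numbers and table sizes are at most $\log\log n$. An algorithm is *fast* if, under this assumption, it runs on a PRAM with $n^{O(1)}$ processors in time $\log^{O(1)}n$, with absolute constants in the exponents.

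We say that $G$ is *$z$-close* if there are a graph $G'$ on $V$ with $\mathrm{rw}(G')\le r$ and a set $Z$ of at most $z$ vertices such that every vertex outside $Z$ has the same neighbours in $G$ and $G'$. Sets disjoint from $Z$ then have the same cut-rank in both graphs.

### 4.1 Well-linked sets

A set $X\subseteq V$ is *well-linked* if it cannot be partitioned into two sets that both have cut-rank less than $\rho(X)$. Singletons and sets of cut-rank zero are well-linked.

Given a partition $\mathcal P$ of $V$, we identify a set of parts with its union. Such a set $X$ is *$\mathcal P$-well-linked* if it cannot be partitioned into two sets of parts that both have smaller cut-rank. It is *reducible* if it has more than $2^{\rho(X)}$ parts.

**Lemma 6.** Let all parts of $\mathcal P$ be well-linked.

(a) Every $\mathcal P$-well-linked set is well-linked.

(b) Every reducible set contains a $\mathcal P$-well-linked set of at least two parts.

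(c) If $\mathrm{rw}(G)\le r$, then every well-linked set has cut-rank at most $3r$.

(d) If $\mathrm{rw}(G)\le r$, then there is a rooted binary tree with leaf set $\mathcal P$ in which the parts below each node form a set of cut-rank at most $6r$.

*Proof.* Submodularity gives, for all $P,B\subseteq V$,

$$\rho(P\cap B)\ge\rho(P)\ \Longrightarrow\ \rho(B\cup P)\le\rho(B).\tag{1}$$

(a) Suppose $X=Y_1\uplus Y_2$ with $\rho(Y_1),\rho(Y_2)<\rho(X)$, chosen to split as few parts as possible. If a part $P$ is split, we may assume $\rho(P\cap Y_1)\ge\rho(P)$. Applying (1) to $B=Y_1$ and to $B=V\setminus Y_2$ yields $\rho(Y_1\cup P)\le\rho(Y_1)$ and $\rho(Y_2\setminus P)\le\rho(Y_2)$. This contradicts minimality. So no part is split, and $X$ is not $\mathcal P$-well-linked.

(b) Split $X$ recursively into sets of parts of smaller cut-rank for as long as possible. This ends with at most $2^{\rho(X)}$ sets, all $\mathcal P$-well-linked. One of them has at least two parts.

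(c) Let $X$ be well-linked, and take a tree witnessing $\mathrm{rw}(G)\le r$. By (1), each tree edge has a side $B'$ with $\rho(B'\cup X)\le r$. Its other side $B$ then satisfies $\rho(B\setminus X)\le r$. Direct the edge away from $B$, and consider a sink.

If the sink is an inner node, $V\setminus X$ is a union of at most three sets of cut-rank at most $r$. If it is a leaf, $V\setminus X$ is one such set plus at most one vertex. In both cases $\rho(X)\le3r$.

(d) Start with $V$ and split sets $X$ of at least two parts as follows. If $\rho(X)\le3r$, split off a single part. By (c), both resulting sets have cut-rank at most $6r$. Otherwise, by (a) and (c), $X$ splits into two sets of parts of smaller cut-rank. ∎

A partition is *good* if its parts are well-linked and have cut-rank at most $3r$. For a number $c\ge2$, fixed in Lemma 8, a *group* is a set of between $c$ and $2c$ parts with cut-rank at most $12r$.

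**Lemma 7.** If $G$ is $z$-close and $\mathcal P$ is a good partition with $m\ge z+c$ parts, then there are at least $\frac{m-z}{4c}-3rz$ pairwise disjoint groups.

*Proof.* Take $G'$ and $Z$ as in the definition, and call a part *clean* if it is disjoint from $Z$. Clean parts are well-linked in $G'$. Apply Lemma 6(d) to $G'$ and the partition consisting of the clean parts and the singletons of all other vertices.

The weight of a tree node is the number of clean parts below it. A node is *heavy* if its weight is at least $c$. Let $p$ be the number of heavy nodes without a heavy child. The leaves below each such node form a *piece* of weight between $c$ and $2c$.

The nodes with exactly one heavy child form fewer than $2p$ maximal paths. Cut each path greedily into segments whose non-heavy children have total weight between $c$ and $2c$, leaving a remainder of weight less than $c$. The leaves below the non-heavy children of a segment form another piece.

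The pieces are disjoint. Each is a subtree or a difference of two subtrees, so it has cut-rank at most $12r$ in $G'$. If there are $g$ pieces, then $m-z\le2cg+2cp\le4cg$.

In each part $P$ that is not clean, mark at most $3r$ vertices whose columns span the columns of $A[V\setminus P,P]$. Discard the at most $3rz$ pieces that contain a marked vertex.

Let $S$ be a remaining piece, and let $X$ be the union of its clean parts. The columns of $A[X,V\setminus X]$ are spanned by those of the marked vertices and of the clean parts outside $X$. All these vertices lie outside $S$, and the rows of $X$ are the same in $G$ and $G'$. Hence $\rho(X)\le12r$, and $X$ is a group. ∎

### 4.2 Finding reducible sets

Trying all sets of $2c$ parts would take $n^{2c}$ processors. We instead find enough reducible sets by a bounded search tree and by a majority vote among vertices with similar neighbourhoods.

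The *skeleton* of a good partition is the subgraph $H$ induced by the least vertex of each class of each part. Every part has at most $t$ vertices in $H$. For a set of parts, passing from $G$ to $H$ only deletes duplicate rows and columns of its cut matrix. Its cut-rank and number of classes are therefore preserved.

**Lemma 8.** There are a number $c$, computable from $r$, and a fast algorithm that, given a good partition, lists reducible sets of at most $2c$ parts with the following property. If there are $N$ pairwise disjoint groups, then the list has at least $N/2$ pairwise disjoint members.

*Proof.* We work in the skeleton $H$ throughout. Put

$$s=2^t,\quad d=st,\quad D=2dt^2,\quad R=t\,2^{4dt},\quad c=4dt(D+1)^s+s\,2^R(2^R+1).$$

Two vertices are *near-twins* if their neighbourhoods differ in at most $d$ vertices. A vertex is *rich* if it has more than $4d$ near-twins, counting itself.

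*Claim.* For rich vertices $u$ and $x$ there is a unique bit $\beta(u,x)=\beta(x,u)$ such that

- $A[u,x']=\beta(u,x)$ for all but at most $2d$ near-twins $x'$ of $x$, and
- $A[u',x]=\beta(u,x)$ for all but at most $2d$ near-twins $u'$ of $u$.

Suppose that $2d+1$ near-twins $x'$ satisfy $A[u,x']=b$, while $2d+1$ near-twins $u'$ satisfy $A[u',x]=1-b$. In the square matrix of the entries $A[u',x']$, each row contains $1-b$ at most $d$ times, and each column contains $b$ at most $d$ times. This is impossible, as $2d(2d+1)<(2d+1)^2$. By richness, on each side some value occurs at least $2d+1$ times. These two values must agree, and the other value occurs at most $2d$ times on each side. This proves the claim.

Let $\tilde A[u,x]=\beta(u,x)$ if $u$ and $x$ are rich, and $\tilde A[u,x]=A[u,x]$ otherwise. A pair on which $A$ and $\tilde A$ differ is a *defect*. Let $\Gamma$ be the graph on the parts in which two parts are adjacent if some defect has an end in each. The *signature* of a connected component of $\Gamma$ is the set of rows of $\tilde A$ that belong to its vertices.

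*The algorithm.* It lists two kinds of sets.

1. A *seed* is a set of more than $s$ and at most $2c$ parts of one of the following forms:
   - the set of parts that meet $N(u)\mathbin{\triangle}N(v)$, for two vertices $u,v$;
   - the $s+1$ parts closest to a part $P$ in its component of $\Gamma$, with ties broken by the order.

   Each seed is grown by a search tree. If the current set has at most $t$ classes, it is listed and the branch ends. Otherwise choose $t+1$ vertices from different classes and, for each pair of them, an outside vertex adjacent to exactly one of the two. Branch on which of these outside vertices has its part added. Abandon branches that exceed $2c$ parts.

2. For each signature with at most $R$ rows, order the components that have this signature and at most $s$ parts. Cut this sequence into *blocks* of $2^R+1$ components, dropping the remainder, and list the blocks.

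There are $O(n^2)$ search trees, each of size bounded in terms of $r$. The other steps require only counting, sorting and shortest paths. So the algorithm is fast.

Sets of the first kind have more than $2^t$ parts and cut-rank at most $t$. No defect leaves a block, so a block has at most $R$ classes, while it has more than $2^R$ and at most $c$ parts. Hence all listed sets are reducible. The blocks are pairwise disjoint.

*Groups that contain a seed.* Let $W$ be a group. It has at most $t$ classes. Suppose the current set of a search tree is contained in $W$ and has more than $t$ classes. Two of the $t+1$ chosen vertices lie in the same class of $W$, so the vertex distinguishing them lies in $W$. Thus some branch stays inside $W$. It follows that a group containing a seed contains a listed set.

*Groups that contain no seed.* We show that such a group $W$ contains $2^R+1$ components as in step 2 with a common signature.

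For $u,v$ in the same class of $W$, the set $N(u)\mathbin{\triangle}N(v)$ lies in $W$. Since it does not give a seed, it meets at most $s$ parts. So $u$ and $v$ are near-twins.

Call a class of $W$ *large* if it has more than $4d$ vertices. Its vertices are then rich. For a large class $K$ and a rich vertex $x$, the claim implies:

(i) The value $\beta(u,x)$ is the same for all $u\in K$. Indeed, for $u_1,u_2\in K$, some $u'\in K$ satisfies $\beta(u_1,x)=A[u',x]=\beta(u_2,x)$.

(ii) At most $2d$ vertices of $K$ form a defect with $x$. If $x\notin W$, none does, because the column of $x$ is constant on $K$.

Let $S$ be the union of the classes of $W$ that are not large, so $|S|\le4dt$. Call a part of $W$ *ordinary* if it is disjoint from $S$, and *exceptional* otherwise. By (ii), all $\Gamma$-neighbours of an ordinary part lie in $W$, and every part has at most $D$ ordinary neighbours.

A shortest path from a part of $W$ to the set of exceptional parts therefore runs through ordinary parts until its last step. Hence at most $4dt(D+1)^s$ parts of $W$ are within distance $s$ of an exceptional part.

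Let $P$ be any other part of $W$. All parts within distance $s$ of $P$ are ordinary. If the component of $P$ had more than $s$ parts, then $W$ would contain a seed of the second form. So this component consists of at most $s$ ordinary parts. By the choice of $c$, there are at least $2^R(2^R+1)$ such components in $W$.

For $u\in W\setminus S$, the row of $u$ in $\tilde A$ is determined by the class of $u$ and by $N(u)\cap S$. For rich columns this follows from (i), and every other column lies in $S$ or outside $W$. So at most $R$ rows and at most $2^R$ signatures occur among these components. Some signature is shared by $2^R+1$ of them, as required.

*Counting.* If at least $N/2$ of the $N$ disjoint groups contain a seed, we are done. Otherwise, assign to each seedless group a signature as above. A signature that is assigned to $j$ groups has at least $j(2^R+1)$ components in step 2, and hence at least $j$ blocks. So there are at least $N/2$ blocks. ∎

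### 4.3 Parallel contraction

Let $C=48rc^2$.

**Proposition 9.** A fast algorithm computes, for every graph $G$, a rooted forest of subsets of $V$ with the following properties.

(a) The leaves are the singletons, and each inner node is the disjoint union of its at most $2c$ children.

(b) The height is at most $C\log n$.

(c) Every node is well-linked and has cut-rank at most $3r$.

(d) For every $z\ge1$, if $G$ is $z$-close, then there are fewer than $Cz$ roots.

*Proof.* Start with the partition into singletons and perform $C\log n$ rounds.

In a round with good partition $\mathcal P$, compute the list of Lemma 8. A *candidate* is a $\mathcal P$-well-linked subset of a listed set that has at least two parts and cut-rank at most $3r$. Candidates are found by exhaustive search within each listed set. Compute a maximal family of pairwise disjoint candidates, using a deterministic NC algorithm for maximal independent sets [19]. Merge each member of the family into one part.

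By Lemma 6(a), the new partition is good. The merges define the forest, and (a)–(c) follow.

For (d), let $G'$ and $Z$ witness that $G$ is $z$-close, and suppose that $\mathcal P$ has $m\ge Cz$ parts. By Lemmas 7 and 8, the list has at least

$$\frac12\Bigl(\frac{m-z}{4c}-3rz\Bigr)-z\ \ge\ \frac m{8c}-3rz\ \ge\ \frac m{16c}$$

pairwise disjoint members that avoid $Z$.

By Lemma 6(b), each of them contains a $\mathcal P$-well-linked set of at least two parts. This set is well-linked in $G$ and hence in $G'$. By Lemma 6(c), its cut-rank is at most $3r$, so it is a candidate.

Every member of the maximal family meets at most $2c$ of these disjoint candidates. The round therefore removes at least $m/(32c^2)\ge m/C$ parts. After $C\log n$ rounds, fewer than $Cz$ parts remain. ∎

The algorithm does not know $z$, and its running time does not depend on $z$.

### 4.4 Evaluation in constant time

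Choose $q$ such that, for every $k\le k_{\max}$, the $q$-type of $(G,X)$ determines whether $\mathrm{rw}(G)\le w(k)$ and $G\models\varphi_k(X)$. This is possible by Fact 2(a).

For a set $Y$ of cut-rank at most $72r$, label each vertex of $G[Y]$ by the number of its class, with classes ordered by their least vertices. The *profile* of $Y$ maps each $q$-type $\tau$ to the least size of a set $X\subseteq Y$ such that the labelled graph $(G[Y],X)$ has type $\tau$. If there is no such set, the value is $\infty$.

Let $Y=Y_1\uplus\dots\uplus Y_j$, where all these sets have cut-rank at most $72r$. Each class of $Y_i$ lies within one class of $Y$. Classes of different $Y_i$ are either completely adjacent or completely non-adjacent. We call this information the *pattern* of the union. By Fact 2(b), the type of $(G[Y],X)$ is determined by the pattern and the types of the $(G[Y_i],X\cap Y_i)$.

The advice contains this composition table for $j\le2c$. To compute it, start with all one-vertex graphs with labels from $\{1,\dots,t\}$ and close under all patterns, keeping one graph per type. The advice also records which types are accepting for which $k$.

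The profile of $Y$ is thus a minimum of sums of profile values of the $Y_i$. In particular, a fast algorithm computes the profiles of all nodes in Proposition 9.

**Proposition 10.** For every constant $e$ there are FO(+,×) formulas that, given a good partition $\mathcal Q$ with at most $\log^e n$ parts and their profiles, either define the profile of $V$ or report failure. They report failure only if $\mathrm{rw}(G)>r$.

*Proof.* The skeleton of $\mathcal Q$ is definable and has polylogarithmically many vertices. We number its vertices and the parts by Fact 1(b), and work in the skeleton. The plan is to define a shallow decomposition tree whose nodes have short descriptions, and then to evaluate it.

*Basic sets.* Let $\bar a,\bar b$ be vertex tuples of the same length, at most $6r$, such that $M=A[\bar a,\bar b]$ is invertible. Empty tuples are allowed. Draw an arc from a part $P$ to another part $P'$ if some $u\in P$ and $v\in P'$ satisfy

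$$A[u,v]\ne A[u,\bar b]\,M^{-1}A[\bar a,v].$$

If no arc leaves a set of parts, then its cut matrix factors through $M^{-1}$, so its cut-rank is at most $6r$. Conversely, if a set of parts has cut-rank at most $6r$ and $M$ is a largest invertible submatrix of its cut matrix, then no arc leaves it.

Order the strongly connected components by the number of parts they reach, breaking ties by their least parts. No arc leaves an initial segment of this order. These initial segments are the *basic sets*. Each has cut-rank at most $6r$ and is determined by a *name* consisting of $\bar a$, $\bar b$ and one part. Membership in a basic set is definable from its name by Fact 1.

*Claim.* Let $\mathrm{rw}(G)\le r$. Give the parts non-negative weights of total $\omega>0$, each at most $2\omega/3$. Then some basic set and its complement both have weight at most $5\omega/6$.

To see this, descend in the tree of Lemma 6(d), always to the heavier child, until reaching a set $B$ of weight between $\omega/3$ and $2\omega/3$. Choose $\bar a,\bar b$ such that no arc leaves $B$. Every strongly connected component lies inside or outside $B$, and so has weight at most $2\omega/3$. The first initial segment of weight at least $\omega/6$ proves the claim.

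*The tree.* Its root is $V$. A node $Y$ with at least two parts has children $Y\cap B$ and $Y\setminus B$, where $B$ is the basic set with the least name that satisfies the applicable rule:

1. If $\rho(Y)\le66r$, both children must have at most $5/6$ of the parts of $Y$.
2. If $\rho(Y)>66r$, both children must have cut-rank at most $66r$.

If no such name exists, failure is reported. By submodularity, all nodes have cut-rank at most $72r$. Rule 2 is never applied twice in a row, so the height is $O(\log\log n)$, with a constant that depends only on $e$.

Suppose that $\mathrm{rw}(G)\le r$. Rule 1 can be met by the claim, with weight one on each part of $Y$.

For rule 2, let $F$ be a set of $\rho(Y)\le72r$ vertices outside $Y$ whose columns form a basis for the cut matrix of $Y$. Each part contains at most $3r$ of them. By the claim, some basic set $B$ satisfies $|F\cap B|,|F\setminus B|\le60r$.

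The columns of the cut matrix of $Y\cap B$ are spanned by those of $F\cap B$ together with columns of vertices outside $B$. The latter have rank at most $6r$. Hence $\rho(Y\cap B)\le66r$, and symmetrically $\rho(Y\setminus B)\le66r$. So no failure occurs.

*Defining the tree.* A node is described by the sequence of names and sides on its path from the root. This takes $O((\log\log n)^3)$ bits, so it fits into one domain element. The set described by a sequence is an intersection of basic sets and their complements, and is defined by a universal quantifier over the positions.

The rules are first-order. Parts can be counted by Fact 1(b). Cut-ranks up to $72r$ can be tested by quantifying over codes of square submatrices and using Fact 1(c).

A sequence describes a node exactly if each of its names is the least admissible one for the set described by the preceding prefix. All positions can be checked simultaneously. So the tree, its patterns and the failure condition are definable.

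*Evaluating the tree.* Cut the tree into constantly many layers of height $\lfloor\frac12\log\log n\rfloor$, and process them bottom-up. Each subtree within a layer has $O(\sqrt{\log n})$ nodes. An assignment of types to these nodes therefore fits into one domain element.

The *cost* of an assignment is the sum of the profile values of the types assigned to the bottom nodes. The profile of the top node maps $\tau$ to the least cost of an assignment that obeys the composition table and has $\tau$ at the top. This is definable by Fact 1. Composing the formulas for the constantly many layers yields the profile of $V$. ∎

### 4.5 Muddling

*Proof of Theorem 3.* By Fact 1(a), the forest of Proposition 9 and its profiles can be computed by $T=\log^b n$ iterations of fixed formulas, where $b$ is an absolute constant.

Every $T$ changes, the program copies the current graph and starts this computation on the copy. It performs one iteration per change. The finished forest is then used during the following $T$ changes. So two copies suffice. For each copy, the program records the set of endpoints of all edges changed since the copy was taken.

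Consider a moment after at least $T$ changes. Let $G$ be the current graph, $G_0$ the copy whose forest is in use, and $Z$ the recorded set. Then $|Z|\le z:=4T\log^a n$, and vertices outside $Z$ have the same neighbours in $G_0$ and $G$.

If the forest has at least $Cz$ roots, then $G_0$ is not $z$-close. Hence $\mathrm{rw}(G)>r$, and the program answers "no".

Otherwise, let $\mathcal Q$ consist of the singletons of $Z$ and the maximal forest nodes that are disjoint from $Z$. Each of the latter is a root or a child of a node that meets $Z$. So

$$|\mathcal Q|\le z+Cz+2cz(C\log n+1)\le\log^e n$$

for a constant $e$ that depends only on $a$.

A set disjoint from $Z$ has the same classes and profile in $G$ as in $G_0$, and all its subsets keep their cut-ranks. So $\mathcal Q$ is a definable good partition of $G$, and its profiles are available.

The program applies Proposition 10. On failure it answers "no". Otherwise it answers "yes" exactly if some type that is accepting for the current $k$ has value at most $\ell$ in the profile of $V$.

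During the first $T$ changes, let $Z$ contain all endpoints of changed edges. Let $\mathcal Q$ consist of the singletons of $Z$ and the set $Y=V\setminus Z$. The vertices of $Y$ are isolated, so $\rho(Y)=0$ and $\mathcal Q$ is good.

The types of edgeless graphs with one label form a finite commutative semigroup under disjoint union. Therefore the type of $(G[Y],X)$ is an eventually periodic function of $|X|$ and $|Y\setminus X|$, which can be stored in the advice. Since $|Y|=n-|Z|$ is definable, so is the profile of $Y$. The program again applies Proposition 10.

Finally, if the graph carries a fixed unary relation of definable size, as in Corollary 4, we include this relation in the types and split $Y$ into two parts accordingly. ∎

## 5 Colour-Coding for Closest String

Fix an alphabet $\Sigma=\{0,\dots,\sigma-1\}$, and let $d_H$ denote Hamming distance.

> **Problem:** $p$-ClosestString
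> **Input:** Strings $s_1,\dots,s_n\in\Sigma^n$ and $d\ge1$. **Parameter:** $d$
> **Question:** Is there a string $s$ with $d_H(s,s_i)\le d$ for all $i$?

We combine the search tree of Gramm, Niedermeier and Rossmanith [13] with colour-coding. These two tools were also combined in [22], for a sequential data structure. Here the search tree appears only in the analysis.

**Theorem 11.** $p$-ClosestString is in para-S-FO, and hence in para-S-DynFO.

*Proof.* Subtracting $s_1$ from all strings, positionwise modulo $\sigma$, we may assume that $s_1$ is all zero. Let $g=(d+1)^{d+1}+1$.

We first show that every no-instance contains a no-instance $J$ with $s_1\in J$ and $|J|\le g$. Build a tree of strings with root $s_1$ and depth $d$. Label each node $x$ by an input string $s_i$ with $d_H(x,s_i)>d$. If $x$ has depth less than $d$, pick $d+1$ positions where $x$ and $s_i$ differ. For each of them, create a child by copying that position of $s_i$ into $x$. Let $J$ consist of $s_1$ and all labels.

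A solution $s$ for $J$ would be within distance $d$ of the root. At each inner node, it would agree with the label in one of the picked positions, so some child would be closer to $s$. Thus $s$ would itself be a node, contradicting the choice of its label.

Now let $p=2dg+1$. We may assume $n\ge p$. For $h\colon\{1,\dots,n\}\to\{1,\dots,p\}$ and $x\in\Sigma^n$, define $x^h\in\Sigma^p$ by

$$x^h[j]=\max\bigl(\{0\}\cup\{x[i]:h(i)=j\}\bigr).$$

Then $d_H(x^h,y^h)\le d_H(x,y)$. So for a yes-instance, $\{s_1^h,\dots,s_n^h\}$ is a yes-instance for every $h$.

Consider a no-instance. If some $s_i$ has more than $2d$ non-zero positions, let $h$ be injective on $2d+1$ of them. Then $d_H(s_1^h,s_i^h)>2d$, and the image is a no-instance. Otherwise the strings of $J$ have at most $2dg$ non-zero positions altogether. If $h$ is injective on these, the image of $J$ equals $J$ up to reordering positions and adding or removing all-zero positions. Again the image is a no-instance.

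By [1] (see [26, Section 5.1]), there is a family of maps $h$ that is first-order definable with advice and contains an injective map for each set of $p$ positions. Let the advice also list all subsets of $\Sigma^p$ and mark the yes-instances. The formula states that, for every $h$ in the family, the set $\{s_1^h,\dots,s_n^h\}$ is marked. ∎

## 6 Parameterised Time versus Parameterised Space

It is shown in [26] that para-S-DynFO is not contained in para-T-DynFO. The converse inclusion is unlikely as well.

**Theorem 12.** Unless the polynomial hierarchy collapses, some query in para-T-FO is not in para-S-DynFO under single-edge changes. In that case, para-S-DynFO is strictly contained in para-ST-DynFO.

*Proof.* Let $Q$ contain the pairs $(G,k)$ for which the binary expansion of $n$, without its leading one, encodes a true quantified Boolean formula. The formula must be in prenex form, with at most $k$ quantifier blocks and a matrix in conjunctive or disjunctive normal form.

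It has fewer than $\log n$ variables, so assignments can be coded by domain elements. By Fact 1(c), the set of assignments that satisfy the matrix is definable. Each further first-order step eliminates one quantifier block. Hence $Q$ is in para-T-FO, and therefore in para-ST-DynFO.

Suppose that a para-S-DynFO program maintains $Q$. Its answer after one edge is inserted into the empty graph is given by a single formula $\psi$ that does not depend on $k$. Let $\psi$ have $e$ quantifiers in prenex form.

Fix $k=k_{\max}$. The advice is then a fixed finite structure. Domain elements have $O(\log n)$ bits, and the atomic formulas of $\psi$ can be evaluated in time polynomial in $\log n$. So quantified Boolean formulas with $k$ blocks can be evaluated in $\Sigma^p_{e+1}$. Taking $k=e+2$ gives $\Sigma^p_{e+2}=\Sigma^p_{e+1}$. ∎

## 7 Conclusion

Parameterised space suffices for a dynamic version of Courcelle's Theorem on rank-width, without a promise and under changes of polylogarithmic size. It also suffices for both concrete problems left open in [26].

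Our separation of para-S-DynFO from para-ST-DynFO is conditional, and its witness reads information from the size of the domain. The definitions in [26] permit this, but we do not know whether the classes differ on queries that ignore isolated elements. It would also be interesting to maintain, with parameterised space, problems that do not reduce to bounded width, such as minor testing.
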